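\documentclass[aps,prd,twocolumn,showkeys,amsmath,amssymb]{revtex4}
\usepackage{bm}
\def\Journal#1#2#3#4{{\em #1} {\bf #2}, #3 (#4).}
\newcommand{\ve}{\mathbf e}
\newcommand{\vn}{\mathbf n}
\newcommand{\vx}{\mathbf x}
\newcommand{\vz}{\hat{\mathbf z}}
\newcommand{\vB}{\mathbf B_0}
\newcommand{\bin}{b_{\rm in}}
\newcommand{\tbin}{\tilde b_{\rm in}}

\begin{document}

\title{Can lightning imitate a gravitational wave\\ in a spherical antenna?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A typical lightning stroke 1.5 km away has been estimated to excite
the bare sphere of the SCHENBERG detector to a dimensionless amplitude
of $3.4\times10^{-24}$. Here the quasi-static problem is solved for any
conductivity, with the complete Lorentz force and the geomagnetic field
$B_0$. The same stroke gives $1.7\times10^{-16}$, far above the
detector's planned sensitivity. For a good conductor, and to first
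order, a magnetic pulse $b(t)$ perpendicular to the geomagnetic field
produces exactly the transducer outputs of a gravitational wave of
amplitude $3B_0b(t)/4\mu_0G$, where $G$ is the shear modulus. No veto
based on those outputs can tell the two apart. However, if the vertical
component of the static field is cancelled, two of the five quadrupole
channels are not driven by strokes of any strength. We also prove an
upper bound on the noise inside nested conducting chambers that holds
for every waveform of the current.
\end{abstract}

\keywords{Gravitational wave detectors; eddy currents; electromagnetic
shielding; atmospheric electricity.}

\maketitle

\section{SCHENBERG and its electromagnetic environment}

The antenna of the Mario SCHENBERG detector is a CuAl(6\%) sphere about
65 cm across, whose five lowest quadrupole modes resonate near 3.2 kHz.
Radial transducers measure the five components of the tensor that
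drives these modes \cite{jm93}. A gravitational wave has a transverse
tensor, so a sphere can reject a disturbance whose tensor has no zero
eigenvalue \cite{merk98,foffa}. The planned burst sensitivity was
$h\sim10^{-20}$ \cite{mag05}, and an advanced version would reach
$h\sim10^{-22}$ \cite{lic23}.

Magalh\~aes, Marinho, Aguiar and Frajuca \cite{mag05} asked whether
lightning disturbs this antenna. For a typical close stroke and no
shielding they found a mode amplitude of $3.4\times10^{-24}$ times the
radius, and concluded that it does not. They took as force density the
time derivative of the momentum density $\mathbf p$ of the incident
field. The force density on matter, however, is the divergence of the
Maxwell stress of the total field minus $\partial_t\mathbf p$
\cite{jack}. For a body much smaller than the wavelength it is the
stress that matters.

The closest other work is that of Vorob'ev, Ianovski and Okunev
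\cite{vor96} on cylindrical bars. They recognized that the magnetic
pressure contains a product of the transient and geomagnetic fields,
and their order-of-magnitude estimate showed it to be dangerous. They
recommended shields, compensation of the Earth's field and a
magnetometer veto. The same force is used in ultrasonics to excite
small metal spheres \cite{john92}, and it is known there that the
orientation of the fields selects the modes \cite{john92,ogi99}. More
recent studies of lightning noise deal with interferometers
\cite{jan23}.

In this work the coupling to a sphere is obtained exactly. Besides
correcting the amplitude of Ref.~\cite{mag05} by more than seven orders
of magnitude, this leads to three results that we have not found in the
literature: an exact equivalence between a stroke and a gravitational
wave, channels that lightning does not drive, and a bound for the
shielded antenna that is independent of the waveform.

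We first describe the currents induced in the antenna and in its
chambers, and then the field of the stroke. The force density and its
action on the modes come next, followed by the results and the
conclusions.

\section{Quasi-static fields in conducting media}
\label{sec:fields}

All our statements refer to the following model, in SI units. The
antenna is a homogeneous, isotropic elastic sphere of radius $R$,
density $\varrho$, shear modulus $G$ and conductivity $\sigma$. It may
be surrounded by closed concentric conducting shells, which stay at
rest. All materials are ohmic and nonmagnetic, so a uniform static
field $\vB$ penetrates them. The stroke applies a horizontal magnetic
field $b(t)\,\ve$, with $|\ve|=1$, and a vertical electric field
$E(t)\,\vz$.

These fields are taken to be uniform and quasi-static over the
apparatus, which is small compared with the distance to the stroke and
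with the wavelength of about 90 km. The effect of the vibration on the
fields, of relative order $B_0^2/\mu_0G\sim10^{-14}$, is neglected. We
write $\vx=r\vn$ for the position, a prime for $\partial_r$, and
$\tilde b(\omega)=\int b\,e^{-i\omega t}dt$. The constants are listed
in Table~\ref{table:const}.

By symmetry the transient vector potential is
$\mathbf A=g(r,t)\,\ve\times\vx$. In terms of $y=3g+rg'$ the transient
field and the current are
\begin{align}
\mathbf B&=(y-g)\,\ve-(y-3g)(\ve\cdot\vn)\,\vn,\label{eq:B}\\
\mu_0\mathbf J&=-y'\,\ve\times\vn .\label{eq:J}
\end{align}
With $\psi=r^3\tilde g$, the definition of $y$ and Ohm's law
$\mathbf J=-\sigma\partial_t\mathbf A$ become
\begin{equation}
\psi'=r^2\tilde y,\qquad \tilde y'=i\omega p\,\psi,\qquad
p=\frac{\mu_0\sigma(r)}{r^2},\label{eq:ode}
\end{equation}
with $\psi$ and $\tilde y$ continuous. In vacuum $y$ is constant and
equals $3/2$ of the uniform part of the field. Thus $y=3b/2$ outside
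all conductors, and we define the field $\bin$ that reaches the antenna
by $y(R,t)=3\bin(t)/2$. For the bare sphere $\bin=b$.

\subsection{Currents in the antenna}

For $r<R$ the regular solution is the classical one \cite{ll},
\begin{equation}
\tilde y=\frac32\,\tbin\,\frac{j_0(\kappa r)}{j_0(\kappa R)},\qquad
\tilde g=\frac32\,\tbin\,\frac{j_1(\kappa r)}{\kappa r\,j_0(\kappa R)}.
\label{eq:inside}
\end{equation}
Here $j_l$ are spherical Bessel functions, $\kappa=(1-i)/\delta$ for
$\omega>0$, and $\delta=\sqrt{2/\mu_0\sigma\omega}$ is the skin depth.
As $\delta/R\to0$, $g$ tends to zero and $y'$ becomes a surface layer
of total weight $3\bin/2$. We call this the good-conductor limit.

We shall need a bound on the current that holds for any $\delta$. For
$\zeta=(1-i)v/2$ with $v>0$, direct evaluation gives
\begin{multline*}
2|\zeta|^4\left(|j_0(\zeta)|^2-|j_1(\zeta)|^2\right)\\
=\left[v(\sinh v+\sin v)-\cosh v+\cos v\right]-v^2\cos v .
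\end{multline*}
The Taylor series of the bracket starts with $v^2$ and has no negative
terms, so $|j_1(\kappa r)|\le|j_0(\kappa r)|$. Moreover
$\sinh(r/\delta)\le|\sin\kappa r|\le\cosh(r/\delta)$. Hence
\[
r|\tilde y'|\le\frac{\sqrt2\,R}{\delta}\,|\tilde y(R)|\,
\frac{\cosh(r/\delta)}{\sinh(R/\delta)},
\]
and integration yields
\begin{equation}
\int_0^R|\tilde y'|\,r^2dr\le\frac{3}{\sqrt2}\,R^2\,|\tbin| .
\label{eq:L1}
\end{equation}

\subsection{Attenuation by the chambers}

Formulas for the attenuation by a conducting shell are classical
\cite{kaden}. The factors of separate shells cannot simply be
multiplied, because the shells interact \cite{vor96}. We now derive a
product that is a true lower bound for walls of any thickness.

Let $\omega\ge0$ and define
\begin{gather*}
X_1=|\psi|^2,\qquad X_2={\rm Re}(\psi\tilde y^*),\\
X_3=|\tilde y|^2,\qquad X_4={\rm Re}(i\psi\tilde y^*).
\end{gather*}
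Equation (\ref{eq:ode}) implies
\begin{equation}
\begin{aligned}
X_1'&=2r^2X_2,&\qquad X_2'&=r^2X_3,\\
X_3'&=2\omega pX_4,& X_4'&=\omega pX_1 .
\end{aligned}\label{eq:X}
\end{equation}
Since $X_2$ and $X_4$ vanish at the origin, all four functions are
nonnegative. So $|\tilde y|$ never decreases with $r$. Together with
$\psi'=r^2\tilde y$ this gives
\begin{equation}
|\tilde y|\le\tfrac32|\tbin|,\qquad|\tilde g|\le\tfrac12|\tbin|
\qquad(r\le R).\label{eq:sup}
\end{equation}

Solving (\ref{eq:X}) by iteration from any radius produces a series
with nonnegative terms. The solution can therefore only decrease if the
initial values or the coefficients are replaced by smaller nonnegative
ones.

Let wall $k$ have conductivity $\sigma_k$ and occupy
$r_k<r<s_k=r_k+d_k$, and put $s_0=R$. At $r=s_{k-1}$ we replace $X_1$,
$X_2$ and $X_4$ by zero, which amounts to setting $\psi=0$. After the
gap we then have $\psi=r_k^2\ell_k\tilde y$, where
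\[
\ell_k=\frac{r_k^3-s_{k-1}^3}{3r_k^2}.
\]
Inside the wall we lower $r^2$ to $r_k^2$ and $p$ to
$\mu_0\sigma_k/s_k^2$. Equation (\ref{eq:ode}) becomes
$\tilde y''=\gamma_k^2\tilde y$, with
$\tilde y'=\gamma_k^2\ell_k\tilde y$ at $r_k$ and
$\gamma_k^2=i\omega\mu_0\sigma_kr_k^2/s_k^2$. Solving it, and repeating
the argument for each wall, we obtain
\begin{equation}
|\tbin(\omega)|\le\frac{|\tilde b(\omega)|}{S(\omega)},\qquad
S=\prod_kS_k,\label{eq:shield}
\end{equation}
\[
S_k=\left|\cosh\gamma_kd_k+\gamma_k\ell_k\sinh\gamma_kd_k\right| .
\]
The same comparison shows that $S_k$ increases with $|\omega|$.
Finally, $X_1$ does not decrease across the wall, so two integrations
of the second line of (\ref{eq:X}) give
\begin{equation}
S_k^2\ge1+\omega^2\tau_k^2,\qquad
\tau_k=\mu_0\sigma_k\ell_kd_k\,r_k^2/s_k^2 .\label{eq:tau}
\end{equation}

\section{Model for the stroke}

A vertical channel of height $H$ carrying a current $i(z,t)$ above a
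perfectly conducting ground produces, at distance $D$, the azimuthal
field \cite{uman75}
\begin{equation}
b(t)=\frac{\mu_0}{2\pi}\int_0^H\left(\frac{D}{\rho^3}
+\frac{D}{c\rho^2}\,\partial_t\right)i(z,t-\rho/c)\,dz,\label{eq:uman}
\end{equation}
where $\rho^2=D^2+z^2$. (The second term is printed with the opposite
sign in Ref.~\cite{mag05}.)

Suppose that at every height $\int|i|\,dt\le q_*$ and
$\int|\partial_ti|\,dt\le2I_*$. The second condition holds for any
single-peaked pulse with peak current at most $I_*$. Transforming
(\ref{eq:uman}) and extending the integral to infinite height, we get
for all $\omega$
\begin{equation}
|\tilde b(\omega)|\le b_*\equiv\frac{\mu_0}{2\pi}
\left(\frac{q_*}{D}+\frac{\pi I_*}{c}\right).\label{eq:bstar}
\end{equation}

We call {\it reference stroke} the one used in Ref.~\cite{mag05}. It
has $H=5$ km, $D=1.5$ km and $i=q\lambda^2te^{-\lambda t}$ at all
heights for $t>0$, with $q=0.8155$ C and $\lambda=10^5$ s$^{-1}$. Its
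peak current is 30 kA. At the antenna's angular frequency $\omega_0$,
with $\xi=\omega_0\rho/c<0.36$,
\[
|\tilde b|=\frac{\mu_0}{2\pi}\,\frac{q}{1+\omega_0^2/\lambda^2}
\left|\int_0^H\frac{D}{\rho^3}(1+i\xi)e^{-i\xi}dz\right| .
\]
The factor $(1+i\xi)e^{-i\xi}$ has real part at least 1 and modulus at
most $1+\xi^2/2$. The modulus of the integral thus lies between
$6.38\times10^{-4}$ and $6.46\times10^{-4}$ m$^{-1}$, and
\begin{equation}
|\tilde b(\omega_0)|=1.0\times10^{-10}\ {\rm T\,s}.\label{eq:bref}
\end{equation}

We also need a lower bound on the transform of $b^2$. Count time from
the first arrival, so that the delays along the channel are below
$12.5\,\mu$s. By (\ref{eq:uman}), the integral of $b$ over the first
$70\,\mu$s exceeds $1.01\times10^{-10}$ T\,s. By the Schwarz inequality
that of $b^2$ exceeds $1.45\times10^{-16}$ T$^2$s. The function
$\cos[\omega_0(t-35\,\mu{\rm s})]$ exceeds $0.76$ on this interval and
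stays positive until about $113\,\mu$s. After that time $|b|$ lies
under an envelope that starts below $10^{-8}$ T and decays at the rate
$0.9\lambda$, which adds less than $10^{-21}$ T$^2$s to $\int b^2dt$.
Therefore
\begin{equation}
\left|\int b^2e^{-i\omega_0t}dt\right|>1.1\times10^{-16}\ {\rm T^2s}.
\label{eq:b2ref}
\end{equation}

\section{Determination of the force density}

The magnetic force density is $\mathbf J\times(\vB+\mathbf B)=\mathbf
f_1+\mathbf f_2$. We denote by $\{\mathbf u\mathbf v\}$ the symmetric
traceless part of the tensor $u_iv_j$. From (\ref{eq:J}), the part
linear in the stroke's field is
\begin{align}
\mathbf f_1&=\frac{y'}{\mu_0}\left[(\vB\cdot\vn)\,\ve-(\ve\cdot\vB)\,\vn
\right]\nonumber\\
&=\frac{y'}{\mu_0}\Big[\{\ve\vB\}\vn-\tfrac23(\ve\cdot\vB)\vn
+\tfrac12(\vB\times\ve)\times\vn\Big].\label{eq:f1}
\end{align}
The three terms have spheroidal $l=2$, spheroidal $l=0$ and toroidal
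$l=1$ symmetry, respectively. From (\ref{eq:B}) and (\ref{eq:J}), the
quadratic part is
\begin{equation}
\mathbf f_2=\frac{y'}{\mu_0}\left[2g(\ve\cdot\vn)\ve
+(y-3g)(\ve\cdot\vn)^2\vn-(y-g)\vn\right].\label{eq:f2}
\end{equation}

On a bare sphere the electric field at the surface is
$3E(\vz\cdot\vn)\vn$. It exerts the traction
\begin{equation}
\mathbf t_E=\tfrac92\,\epsilon_0E^2(\vz\cdot\vn)^2\,\vn .\label{eq:tE}
\end{equation}
A net charge on the sphere would add only terms with $l=0$ and $l=1$.
Inside a closed conducting chamber $\mathbf t_E=0$.

\section{The model of the interaction}
\label{sec:model}

A gravitational wave $h_{ij}(t)$ acts through the force density
$\varrho\ddot h_{ij}x_j/2$. Write the displacement as
$\mathbf u=\mathbf w+h\vx/2$. The second term absorbs this force and
carries the uniform stress $Gh$. Hence $\mathbf w$ obeys the elastic
equations with no body force and with the surface traction
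\begin{equation}
\mathbf t_{\rm GW}=-G\,h\,\vn .\label{eq:dyson}
\end{equation}
This is Dyson's form of the coupling \cite{dyson}; see also
Ref.~\cite{belg}. The same substitution removes the tidal force on
point-like transducers and leaves their displacements relative to the
surface unchanged. So the wave and the traction (\ref{eq:dyson}) give
identical outputs.

Choose five real symmetric traceless tensors $T_m$ with
${\rm tr}(T_mT_{m'})=2\delta_{mm'}$. Any symmetric traceless tensor can
be written $P=\sum P_mT_m$, and we put $\|P\|^2=\sum|P_m|^2$. For a
wave, $\|h\|^2=h_+^2+h_\times^2$. With $C=\sqrt{16\pi/15}$, the
functions $Y_m=\vn\cdot T_m\vn/C$ are orthonormal spherical harmonics.
The quadrupole modes are \cite{jm93,lobo,lic23}
\[
\bm\Psi_m=\alpha(r)Y_m\vn+\beta(r)\,r\nabla Y_m,
\]
normalized so that $\int\varrho|\bm\Psi_m|^2dV$ equals the mass $M$. Up
to a common factor,
\begin{align*}
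\alpha&=2j_2(z_T)/z_T-\eta\,\dot\jmath_2(z_L),\\
\beta&=\tfrac13\left[\dot\jmath_2(z_T)+j_2(z_T)/z_T\right]
-\eta\,j_2(z_L)/z_L .
\end{align*}
Here $\dot\jmath_2$ is the derivative of $j_2$, $z_{T,L}=x_{T,L}\,r/R$,
and $x_{T,L}=\omega_0R/c_{T,L}$, with $c_T$ and $c_L$ the sound speeds.
The recurrence relations of the $j_l$ give
\begin{equation}
W\equiv\alpha+3\beta=j_1(z_T)-\eta j_1(z_L),\label{eq:W}
\end{equation}
\[
\alpha=(2W+Z)/5,\qquad Z=2j_3(z_T)+3\eta j_3(z_L).
\]
Since $P\vx=\frac12C\sum P_m\nabla(r^2Y_m)$, the angular integrals that
we need are
\begin{equation}
\begin{aligned}
\int\bm\Psi_m\cdot P\vn\,d\Omega&=C\,W P_m,\\
\int(\bm\Psi_m\cdot\vn)(\vn\cdot P\vn)\,d\Omega&=C\,\alpha P_m .
\end{aligned}\label{eq:ang}
\end{equation}

Now multiply the eigenvalue equation of the mode by $P\vx$ and
integrate by parts. The surface is free and $P$ is traceless, so
$\varrho\omega_0^2\int\bm\Psi_m\cdot P\vx\,dV=2G\oint\bm\Psi_m\cdot
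P\vn\,dA$. That is,
\begin{equation}
\varrho\,\omega_0^2\int_0^RWr^3dr=2GR^2W(R).\label{eq:virial}
\end{equation}
Inserting (\ref{eq:W}) we find $\eta=\Delta(x_T)/\Delta(x_L)$, where
$\Delta(x)=x_T^2j_2(x)/x-2j_1(x)$. For SCHENBERG $\eta=0.377$, and the
unnormalized surface values are $W(R)=0.262$ and
$\alpha(R)=0.598\,W(R)$. In the range of arguments that occurs,
$0\le j_1<0.44$ and $j_3$ is increasing. Consequently
\begin{equation}
|W(r)|\le1.7\,W(R),\qquad0\le Z(r)\le W(R).\label{eq:WZ}
\end{equation}

By (\ref{eq:ang}) and (\ref{eq:virial}), the traction (\ref{eq:dyson})
exerts on mode $m$ the force
\begin{equation}
-CGR^2W(R)\,h_m=-\tfrac12MR\chi\omega_0^2\,h_m,\label{eq:Fm}
\end{equation}
where $\chi=\sqrt{3/5\pi}\,R^{-4}\int Wr^3dr$ is the usual coupling
factor of the normalized mode. As a check, the values $\chi=0.6004$ and
$\alpha(R)=2.883$ of Ref.~\cite{lic23}, inserted in (\ref{eq:virial}),
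give again $\alpha(R)/W(R)=0.598$.

We define the {\it equivalent strain} of any disturbance by equating
its force on mode $m$ to (\ref{eq:Fm}). The mode amplitudes of the
sphere without transducers then obey
\[
\ddot a_m+\frac{\omega_0}{Q}\dot a_m+\omega_0^2a_m
=-\tfrac12R\chi\omega_0^2h_m .
\]
After a pulse much shorter than the damping time, $a_m/R$ rings with
amplitude $\chi\omega_0|\tilde h_m(\omega_0)|/2$. The ratio $a_m/R$ is
the measure used in Ref.~\cite{mag05}. Adding the five modes in
quadrature, we define
\begin{equation}
{\cal A}=\tfrac12\chi\omega_0\,\|\tilde h(\omega_0)\| .\label{eq:A}
\end{equation}
One cycle of a resonant gravitational wave of amplitude $h_0$ gives
${\cal A}=\pi\chi h_0/2=0.94\,h_0$. So ${\cal A}$ can be compared
directly with a burst sensitivity.

\section{Results}

\subsection{The equivalent strain}

Projecting (\ref{eq:f1})--(\ref{eq:tE}) on the modes with
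(\ref{eq:ang}), we find $h=h^{(1)}+h^{(2)}+h^{(E)}$, where
\begin{align}
\tilde h^{(1)}&=-\frac{3}{2\mu_0G}\,F(\omega)\,\tbin\,\{\ve\vB\},
\label{eq:h1}\\
h^{(2)}&=-\frac{\{\ve\ve\}}{\mu_0G}\int_0^R
\frac{y'\left[\alpha y+(2W-3\alpha)g\right]}{R^2W(R)}\,r^2dr,
\label{eq:h2}\\
h^{(E)}&=-\frac{9\epsilon_0E^2}{2G}\,\frac{\alpha(R)}{W(R)}\,
\{\vz\vz\}.\label{eq:hE}
\end{align}
The last term is present only for the bare sphere. The form factor is
$F=\int\tilde y'Wr^2dr/[\tilde y(R)R^2W(R)]$. By (\ref{eq:inside}) and
(\ref{eq:W}) it is a sum of two Lommel integrals. With
$\zeta=\kappa R$,
\begin{equation}
F=\frac{\varphi(x_T)-\eta\,\varphi(x_L)}{j_1(x_T)-\eta j_1(x_L)},
\label{eq:F}
\end{equation}
\[
\varphi(x)=\frac{\zeta^2j_1(x)-(1-\zeta\cot\zeta)\sin x}{\zeta^2-x^2}.
\]
These expressions hold for any conductivity and frequency. For a thin
skin $\cot\zeta\to i$, and for SCHENBERG
\[
F=1-0.21\,(1-i)\,\delta/R+O(\delta^2/R^2).
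\]
At resonance $|F|$ is within 1\% of unity for $\sigma\ge10^6$ S/m, so
the precise conductivity of the alloy is unimportant.

Let $\theta$ be the angle between $\ve$ and $\vB$. The tensor
$\{\ve\vB\}$ has the eigenvectors $\ve\pm\vB/B_0$ and $\ve\times\vB$,
with eigenvalues
\begin{equation}
B_0\left(\tfrac16\cos\theta\pm\tfrac12\right),\qquad
-\tfrac13B_0\cos\theta .\label{eq:eig}
\end{equation}
It follows that
\begin{equation}
\|\tilde h^{(1)}\|=\frac{3B_0}{4\mu_0G}\,
\sqrt{1+\tfrac13\cos^2\theta}\;|F\,\tbin| .\label{eq:norm}
\end{equation}
For SCHENBERG, $3B_0/4\mu_0G=2.85\times10^{-10}$ T$^{-1}$.

\subsection{Exact imitation of a gravitational wave}

A stroke to the magnetic north or south of the detector has
$\theta=90^\circ$, whatever the inclination of $\vB$. In the
good-conductor limit the force (\ref{eq:f1}) is then the traction
\[
\frac{3\bin}{2\mu_0}\left[\{\ve\vB\}\vn
+\tfrac12(\vB\times\ve)\times\vn\right].
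\]
The second term produces a purely toroidal motion. This has no radial
component, so radial transducers neither see it nor react on it. The
first term is exactly (\ref{eq:dyson}), with
\begin{equation}
h_{ij}(t)=-\frac{3\,\bin(t)}{4\mu_0G}\,(e_iB_{0j}+e_jB_{0i}).
\label{eq:mimic}
\end{equation}
This tensor is traceless and transverse to $\ve\times\vB$. We have
therefore shown the following.

{\it For a good conductor, and to first order in the stroke's field,
any set of point-like radial transducers gives at all times the same
outputs for this stroke as for the linearly polarized gravitational
wave (\ref{eq:mimic}) travelling along $\ve\times\vB$.}

The radius, the density, Poisson's ratio and the frequency are all
absent from (\ref{eq:mimic}). The event passes the transversality test,
exerts no force on the monopole mode, and drives the higher quadrupole
harmonics just as the wave would.

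Strokes in other directions imitate a wave in part. By (\ref{eq:eig}),
$h^{(1)}$ is the sum of a tensor transverse to $\ve\times\vB$ and of an
orthogonal remainder. The transverse part carries the fraction
$3/(3+\cos^2\theta)\ge3/4$ of $\|h^{(1)}\|^2$.

\subsection{Amplitude for the reference stroke}

Let $\mathbf B_\perp$ be the part of $\vB$ perpendicular to $\ve$. The
tensor $\{\ve\mathbf B_\perp\}$ has norm $\frac12B_0\sin\theta$, and it
is orthogonal to both $\{\ve\ve\}$ and $\{\vz\vz\}$. The corresponding
mode is thus driven by $h^{(1)}$ alone, and no cancellation can occur.
For the bare sphere, (\ref{eq:bref}) and (\ref{eq:h1}) give its
amplitude as
\begin{equation}
\frac{a}{R}=\frac{3\chi\omega_0B_0\sin\theta}{8\mu_0G}\,
|F\tilde b(\omega_0)|=1.7\times10^{-16}\sin\theta .\label{eq:main}
\end{equation}
Since $\ve$ is horizontal, $\sin\theta$ is at least the sine of the
magnetic inclination, which is $0.57$ for $35^\circ$. At
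$\theta=90^\circ$ the amplitude is $5\times10^7$ times the value found
in Ref.~\cite{mag05}.

The disagreement remains if the geomagnetic field is left out, as it
was there. In the good-conductor limit $g\to0$ and
$\int yy'dr=9b^2/8$, so
\[
h^{(2)}=-\frac{9b^2}{8\mu_0G}\,\frac{\alpha(R)}{W(R)}\,\{\ve\ve\}.
\]
Take $\ve$ along the first horizontal axis and
$T_m={\rm diag}(1,-1,0)$. Then $\{\ve\ve\}_m=1/2$ and
$\{\vz\vz\}_m=0$. With (\ref{eq:b2ref}) this mode has
$a/R>3.6\times10^{-18}$, a million times the earlier value.

Chambers multiply (\ref{eq:main}) by $|\tbin/\tilde b|$. To keep the
reference stroke below $10^{-20}$ in all directions they must therefore
attenuate the magnetic field at 3.2 kHz by at least $1.7\times10^4$, or
85 dB. For $10^{-22}$ the requirement is 125 dB. This cannot be taken
for granted. Factors of only 300 to 500 were measured at 1 kHz on three
ordinary helium cryostats \cite{vor96}, and a factor of 500 would leave
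an amplitude above $3\times10^{-19}$.

\subsection{Channels that lightning does not drive}

By a channel we mean a component ${\rm tr}(Th)$ of the equivalent
strain, with $T$ symmetric and traceless. Such components can be
reconstructed from the transducer outputs \cite{jm93,foffa}.

By (\ref{eq:h1}), a channel is free of $h^{(1)}$ for all strokes when
$\ve\cdot T\vB=0$ for every horizontal $\ve$, that is, when $T\vB$ is
vertical. For $\vB\ne0$ these are two independent conditions. Hence
three of the five channels are free of the linear term.

To be free of $h^{(2)}$ too, a channel needs $\ve\cdot T\ve=0$ for
every horizontal $\ve$. As $T$ is traceless, this means
$T=\{\mathbf v\vz\}$ with $\mathbf v$ horizontal, which also removes
$h^{(E)}$. For such a tensor
$\ve\cdot T\vB=\frac12(\ve\cdot\mathbf v)B_{0z}$. So channels
orthogonal to all three tensors in (\ref{eq:h1})--(\ref{eq:hE}), for
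every stroke direction, exist if and only if $B_{0z}=0$.

{\it If the vertical component of the static field is cancelled, the
channels $h_{xz}$ and $h_{yz}$ are not driven by any stroke, whatever
its direction, waveform or strength.}

This property does not depend on the spherical shape of the chambers.
Suppose only that the conductors are uncharged and symmetric about the
horizontal plane through the antenna's center. Reflection in that plane
reverses every uniform horizontal magnetic field and every uniform
vertical electric field. By linearity and uniqueness it reverses all
the induced fields, charges and currents as well. The force is
quadratic in these, so it is mirror symmetric, and it cannot drive the
$xz$ and $yz$ modes, which are odd. The argument also covers any number
of simultaneous strokes.

A gravitational wave of random direction and polarization angle shares
$\|h\|^2$ equally, on average, among the five channels. The two
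protected ones therefore retain $2/5$ of it.

\subsection{A bound for the shielded antenna}

Consider an antenna inside at least two walls, and any stroke that
obeys (\ref{eq:bstar}). Equations (\ref{eq:L1}) and (\ref{eq:WZ}) give
$|F|\le1.7\sqrt2$ for every $\sigma$. By (\ref{eq:shield}) and
(\ref{eq:norm}),
\[
\|\tilde h^{(1)}(\omega_0)\|\le
\frac{2.1\,B_0b_*}{\mu_0G\,S(\omega_0)} .
\]

For the quadratic term, (\ref{eq:sup}) and (\ref{eq:WZ}) give
\begin{align*}
|\alpha\tilde y+(2W-3\alpha)\tilde g|
&\le\tfrac32|\tbin|\left(\tfrac23|W|+\tfrac25Z\right)\\
&\le2.4\,W(R)\,|\tbin| .
\end{align*}
The product in (\ref{eq:h2}) transforms into a convolution. Using
(\ref{eq:L1}) and $\|\{\ve\ve\}\|=1/\sqrt3$,
\[
\|\tilde h^{(2)}(\omega_0)\|\le\frac{3}{\mu_0G}\int
|\tbin(\omega)\,\tbin(\omega_0-\omega)|\,\frac{d\omega}{2\pi}.
\]
At least one of the two frequencies has modulus $\omega_0/2$ or more,
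and the corresponding factor is at most $b_*/S(\omega_0/2)$. The
integral is therefore at most
$[2b_*/S(\omega_0/2)]\int|\tbin|\,d\omega/2\pi$. By (\ref{eq:tau}) and
the Schwarz inequality,
$\int|\tbin|\,d\omega/2\pi\le b_*/(2\sqrt{\tau_1\tau_2})$. We conclude
that
\begin{equation}
{\cal A}\le\frac{\chi\omega_0}{2\mu_0G}\left[
\frac{2.1\,B_0b_*}{S(\omega_0)}
+\frac{3\,b_*^2}{\sqrt{\tau_1\tau_2}\;S(\omega_0/2)}\right].
\label{eq:bound}
\end{equation}
This bound includes the whole force. It holds for every waveform,
channel height and direction of the stroke, and for every conductivity
of the antenna. The prefactor is $0.10$ T$^{-2}$s$^{-1}$.

As a design example, take a cold copper wall with $r_1=0.40$ m,
$d_1=4$ mm and $\sigma_1=2\times10^9$ S/m. Surround it by a stainless
steel wall with $r_2=0.60$ m, $d_2=5$ mm and $\sigma_2=1.4\times10^6$
S/m. Then $\tau_1=0.63$ s and $\tau_2=1.2$ ms. Using (\ref{eq:shield})
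for the copper and (\ref{eq:tau}) for the steel, we find
$S(\omega_0)>2.4\times10^{12}$ and $S(\omega_0/2)>2.5\times10^9$.

Now allow an extreme discharge, with $q_*=300$ C and $I_*=300$ kA, only
100 m away. Then $b_*=6.0\times10^{-7}$ T\,s, and (\ref{eq:bound})
gives
\[
{\cal A}<2\times10^{-21},
\]
which is below the planned sensitivity of $10^{-20}$.

\section{Conclusions}

A typical close stroke excites the bare SCHENBERG sphere about four
orders of magnitude above its planned burst sensitivity. Whether
lightning is harmless is thus decided by the chambers, which must
supply at least 85 dB of magnetic attenuation at 3.2 kHz. Equation
(\ref{eq:bound}) shows that closed walls of ordinary thickness suffice
even for extreme strokes, if one of them is made of cold copper.

A field that does get through can imitate a gravitational wave exactly,
with a strain fixed by the two magnetic fields and the shear modulus
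alone. The transversality test is no protection against it. A detection
can instead be checked with a magnetometer, as proposed in
Ref.~\cite{vor96}, or by requiring a signal in the channels that
lightning does not drive. Conversely, (\ref{eq:mimic}) shows that two
crossed uniform fields can inject a calibrated signal with any chosen
direction and linear polarization.

We have not determined the attenuation of the actual SCHENBERG
cryostat. Its seams and openings lie outside our model, and they can
make it far smaller than that of closed walls. Vibration of the walls,
magnetic materials, thunder and pickup in the electronics are also not
included. The attenuation should therefore be measured, and
(\ref{eq:norm}) converts the measured field into strain.

\begin{table*}
\begin{tabular}{lcc}
\hline
Name & Symbol & Value\\
\hline
Radius & $R$ & 0.32213 m\\
Density & $\varrho$ & 8025 kg/m$^3$\\
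Shear modulus & $G$ & 48.1 GPa\\
Mean quadrupole frequency & $\omega_0/2\pi$ & 3205.9 Hz\\
Sound speeds & $c_T$, $c_L$ & 2448.2 m/s, 4937.6 m/s\\
Dimensionless wave numbers & $x_T$, $x_L$ & 2.6504, 1.3142\\
Coupling factor & $\chi$ & 0.6004\\
Geomagnetic field & $B_0$ & 23 $\mu$T\\
\hline
\end{tabular}
\caption{\label{table:const} Constants used to evaluate the formulas.
The antenna's parameters at 4 K are taken or derived from
Ref.~\cite{lic23}, with the sign of the modes chosen so that $\chi>0$.
The radius, density and frequency differ by at most 1\% from those of
Ref.~\cite{mag05}. The value of $B_0$ is a nominal one for S\~ao
Paulo.}
\end{table*}

\end{document}
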